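\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\nn}{\notag\\}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf Incoherent transport and dissipation in holographic crystals and supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study holographic phases at finite charge density in which translations, and possibly also the $U(1)$ symmetry and time reversal, are spontaneously broken. The modulation may be arbitrarily strong. We show that the dissipative part of the two point functions of the electric current, the heat current and the stress is given by a single quadratic form, at leading order in small frequency and wavevector with their ratio fixed. The form is evaluated on a generalised Stokes flow on the black hole horizon, driven by thermodynamic derivatives of the equilibrium horizon data. This yields the incoherent conductivity of supersolids and pair density waves, the viscosity tensor and the attenuation of sound. The known formulae for normal density waves and for homogeneous superfluids are special cases.
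\end{abstract}

\section{Introduction}

In a clean system at finite charge density the electric current overlaps with the conserved momentum, so the optical conductivity has a pole at zero frequency. The finite term that accompanies the pole, the incoherent conductivity \cite{DGH}, measures dissipation. The same is true when translations are broken spontaneously. One would like to compute this term, and the other dissipative coefficients of such phases, at strong coupling.

For spatially modulated black holes Donos, Gauntlett, Griffin and Ziogas \cite{DGGZ} found
\begin{align}\label{old}
[\sigma_{inc}]_{DC}=(Ts)^2\sigma_H-Ts\rho\,(T\alpha_H+T\bar\alpha_H)+\rho^2\,T\bar\kappa_H\,,
\end{align}
where the horizon conductivities come from the Stokes flow of \cite{DG,BDG}. For stripes this was obtained independently in \cite{GJP}. The derivation requires an unbroken $U(1)$, is given for time reversal invariant states, and concerns one coefficient at zero wavevector.

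To our knowledge, the later analytic results for symmetry broken phases rely on a homogeneous bulk geometry. They cover density waves of Q-lattice and axion type \cite{DMPZ,AJ,ABGGJ}, following \cite{AAGM}, and translationally invariant superfluids, for which Donos and Kailidis expressed all five dissipative coefficients in terms of horizon data \cite{DK}. Phases that break both symmetries have been studied numerically. Examples are homogeneous supersolids \cite{BF}, pair density waves \cite{CLR,CLWZ} and, with an explicit lattice added, the optical response of striped superconductors \cite{CLLW}.

The aim of this paper is to give one horizon formula, equation \eqref{main}, for periodic phases with or without superfluidity. The condensate may have nodes, the state may carry magnetisation currents as in \cite{stripes,CLWZ}, and the lattice need not minimise the free energy. The formula extends \eqref{old} to supersolids, where the individual currents are no longer radially conserved and no combination of them is free of poles. It also gives the viscosity tensor and the attenuation of sound, for which we know of no earlier horizon expression in an inhomogeneous phase, even a normal one. In the appendices we give a variational principle and evaluate the formula for stripes and for homogeneous supersolids.

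Several ingredients are taken from earlier work. The identification of absorbed energy with a positive flux through the horizon goes back to \cite{HH}; see also \cite{HW,TWZ}. Its use to express transport coefficients through thermodynamic derivatives of horizon data is due to Eling and Oz \cite{EO}, and was developed with the symplectic current in \cite{DKP,DK}. The horizon constraints were expanded about thermodynamic perturbations in \cite{DGZ}, for explicit lattices without superfluidity. What we add is the following. On an inhomogeneous horizon the flux is not fixed by the thermodynamic perturbation alone, because it also depends on how the null generators and the phase of the condensate slip relative to the lattice. We show that this slip obeys a closed elliptic system which determines the flux uniquely.

We work at nonzero temperature and away from critical points, under two regularity assumptions stated in section \ref{holo}. We do not determine non-dissipative coefficients such as the Hall conductivity, and we do not treat the diffusive regime $\omega\sim k^2$.

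\section{Comoving sources}\label{ideal}

Take a relativistic field theory in $d$ spatial dimensions, in an equilibrium state that is periodic in $x^i$, and let $\oint$ denote the average over a unit cell. We keep the coordinate periods fixed and describe nearby equilibrium states by the constant sources
\begin{align}\label{sources}
ds^2=-(dt-b_idx^i)^2+\gamma_{ij}dx^idx^j\,,\qquad A=\mu\,(dt-b_idx^i)+a_idx^i\,,
\end{align}
together with a source $\phi_s$ for a neutral scalar operator $\mathcal O$. A change of $\gamma_{ij}$ strains the lattice, and in a superfluid $a_i$ induces a supercurrent. The dependence on $b_i$ is generated by the substitution $t\to t-b_ix^i$.

All densities below are cell averages per unit coordinate volume. Those conjugate to $a_i$, $b_i$, $\gamma_{ij}$ and $\phi_s$ are $J^i$, the heat current $Q^i=-T^i{}_t-\mu J^i$, half the stress $t^{ij}$, and $\mathcal O$. We label the equilibrium states by
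\begin{align}
\lambda=(s,\rho,a_i,b_i,\gamma_{ij},\phi_s)\,,
\end{align}
where $s$ and $\rho$ are the entropy and charge densities. At $b_i=0$ we have $Q^i=0$, and the energy density obeys the first law \cite{thermo,packed}
\begin{align}\label{first}
d\varepsilon=Tds+\mu\,d\rho-J^ida_i-\tfrac12t^{ij}d\gamma_{ij}-\mathcal O\,d\phi_s\,.
\end{align}

The state that we perturb has $a_i=b_i=0$, $\gamma_{ij}=\delta_{ij}$ and no net current, $J^i=0$. Define the elastic stress and the superfluid stiffness by
\begin{align}
\tau^i{}_j=t^{ik}\gamma_{kj}+(\varepsilon-Ts-\mu\rho)\,\delta^i_j\,,\qquad
\chi^{ij}=\frac{\partial^2\varepsilon}{\partial a_i\partial a_j}\,,
\end{align}
and introduce the symmetric $d\times d$ matrices
\begin{align}
m=Ts+\tau\,,\qquad \rho_n=\rho-\mu\chi\,,\qquad M=m+\mu\rho_n\,.
\end{align}
The preferred lattice has $\tau=0$ and a normal phase has $\chi=0$. The matrix $\rho_n$ is the normal charge density, and $M$ is the inertia of the normal component. We assume that $M$ is invertible.

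Now apply small sources $S=(a_i,b_i,\delta\gamma_{ij},\delta\phi_s)$ multiplied by the plane wave
\begin{align}
P=e^{-i\omega(t-q_ix^i)}\,.
\end{align}
The wavevector is $k_i=\omega q_i$, and we will take $\omega\to0$ at fixed real $q_i$. Sources for $g_{tt}$ and $A_t$ are not needed, since they can be gauged away when $\omega\neq0$. The response of the conjugate densities is $P$ times a periodic function, whose cell average we write as $\cR(\omega,q)S$. We wish to compute
\begin{align}\label{W}
W=\omega\,\mathrm{Im}\big(S^\dagger\cR\,S\big)\,,
\end{align}
which is twice the mean power absorbed per unit volume. Knowing $W$ for all complex $S$ is equivalent to knowing the matrix of spectral functions.

The sources displace the lattice, and rotate the phase of any condensate, by an amount of order $1/\omega$. We follow this motion with a spatial diffeomorphism $\xi^i$ and a gauge transformation $\Lambda$, writing $\partial_t\xi^i=Pu^i$ and $\partial_t\Lambda=P\delta\mu$. At $q=0$ the former is the finite frequency boost of \cite{DGGZ}. In the new frame the chemical potential is shifted by $\delta\mu$ and the sources are
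\begin{align}\label{comoving}
a'_i=a_i+\mu u_i-q_i\delta\mu\,,\qquad b'_i=b_i+u_i\,,\qquad
\delta\gamma'_{ij}=\delta\gamma_{ij}-2q_{(i}u_{j)}\,.
\end{align}

Suppose that at leading order the perturbation in this frame is $P$ times a change of equilibrium state, $\delta\lambda=(\delta s,\delta\rho,a',b',\delta\gamma',\delta\phi_s)$. We will derive this within holography. The condition $Q^i=0$ and the substitution $t\to t-b'_ix^i$ give
\begin{align}
\delta T^i{}_t=-\mu\,\delta J^i\,,\qquad
\delta T^t{}_i=\mu\,\delta J_i+(\varepsilon\,\delta_{ij}+t_{ij})\,b'^j\,.
\end{align}
We insert these into the Ward identities for the densities,
\begin{align}\label{ward}
\partial_\mu J^\mu=0\,,\qquad
\partial_\mu T^\mu{}_\nu=\tfrac12T^{\mu\rho}\partial_\nu g_{\mu\rho}+F_{\nu\mu}J^\mu+\mathcal O\,\partial_\nu\phi_s\,,
\end{align}
and project on the harmonic $P$, for which $\partial_i=-q_i\partial_t$. Using \eqref{first} we obtain
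\begin{align}\label{idealeq}
\delta s=0\,,\qquad \delta\rho=q_i\delta J^i\,,\qquad
\mu\,\delta J_i+\rho\,a'_i+m_{ij}b'^j=s\,q_i\delta T+q_j\delta\tau^j{}_i\,.
\end{align}
The equation of state expresses $\delta T$, $\delta\mu$, $\delta J$ and $\delta\tau$ in terms of $\delta\lambda$. We therefore have a linear algebraic system for $(\delta\rho,\delta\mu,u^i)$ that does not involve $\omega$. It is the linearised ideal hydrodynamics of a supersolid \cite{AL,BF}. At $q=0$ it has a unique solution because $M$ is invertible. Its determinant is a polynomial in $q$ whose zeros are the sound modes, and we keep $q$ away from them.

For the conductivity we set $q=0$ and apply only $a_i$. Then $\delta\rho=0$ and the comoving current is $\delta J=-\chi a'$. Equation \eqref{idealeq} becomes $\rho_na'+mb'=0$, so that
\begin{align}\label{qzero}
a'=M^{-1}m\,a\,,\qquad b'=u=-M^{-1}\rho_n\,a\,.
\end{align}
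The current in the original frame is $-\chi a'+\rho u=-(\chi+\rho_nM^{-1}\rho_n)\,a$. The other conductivities follow from the exact relations $\mu\sigma+T\alpha=i\rho/\omega$, $\mu T\bar\alpha+T\bar\kappa=im/\omega$ and $\alpha=\bar\alpha$ of \cite{DGGZ}, which also hold in a superfluid. Omitting the delta functions that accompany the poles, and terms of order $\omega$, we have
\begin{align}\label{cond}
\sigma&=\frac i\omega\big(\chi+\rho_nM^{-1}\rho_n\big)+\sigma_0\,,\nn
T\alpha=T\bar\alpha&=\frac i\omega\,\rho_nM^{-1}m-\mu\,\sigma_0\,,\nn
T\bar\kappa&=\frac i\omega\,mM^{-1}m+\mu^2\sigma_0\,.
\end{align}
The matrix $\sigma_0$ is real because $\sigma(-\omega)=\sigma(\omega)^*$. When $\chi=0$ these are the expressions of \cite{DGGZ}, with $[\sigma_{inc}]_{DC}=M\sigma_0M$. When $\chi$, $m$ and $M$ are positive the matrix of residues is positive definite, so every combination of $J^i$ and $Q^i$ has a pole. It is therefore $\sigma_0$ that we call the incoherent conductivity.

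\section{Holography}\label{holo}

We consider the bulk Lagrangian
\begin{align}\label{action}
\mathcal L=R-V(\phi)-\tfrac14Z(\phi)F^2-\tfrac12\,D_\mu\phi\cdot D^\mu\phi
-\tfrac18\vartheta(\phi)\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\,,
\end{align}
in $d+2$ dimensions, where $Z>0$ and the last term is present only for $d=2$. There can be any number of scalars $\phi^I$, and the dot denotes a positive definite metric on their target space. Gauge transformations act as $\delta A=d\Lambda$ and $\delta\phi^I=\Lambda Y^I(\phi)$, where $Y$ is a Killing vector of the target that preserves the couplings. Thus $D\phi=d\phi-AY$, and a normal phase has $Y=0$ everywhere. We never divide by $Y$, so nodes of the condensate need no special treatment.

The equilibrium states are dual to stationary, periodic, asymptotically AdS black holes. Let $t$ be an ingoing time coordinate that agrees with the field theory time at the boundary. Near the future horizon, at $r=0$, we use Gaussian null coordinates:
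\begin{align}\label{GN}
ds^2=2\,dt\,dr-2\kappa\,r\,dt^2-4r\,\Omega_i\,dt\,dx^i+h_{ij}dx^idx^j\,,\qquad A_t|_{r=0}=0\,.
\end{align}
On an equilibrium horizon $\kappa=2\pi T$ and $s=4\pi\oint\sqrt h$. Taking $\epsilon^{trij}=\epsilon^{ij}$, we also define
\begin{align}
n=ZF_{rt}\,,\qquad \varrho=\sqrt h\,\big(n+\tfrac12\vartheta\,\epsilon^{ij}F_{ij}\big)\,,
\end{align}
where $\varrho$ is the horizon charge density. The \emph{horizon data} are the values of $X=(h_{ij},A_i,\phi^I,\Omega_i,\varrho)$ at $r=0$. They are functions of $x^i$ and $\lambda$. On the horizon, indices are raised with $h_{ij}$, whose connection is $\nabla$.

Write $\Phi=(g,A,\phi)$, and let $\delta_\lambda\Phi$ be a variation within the equilibrium family. Let $\delta_\Xi\Phi$ be the effect of a bulk diffeomorphism and gauge transformation $\Xi=(\xi^\mu,\Lambda)$. We make two assumptions.
\begin{itemize}
\item[(A)] At fixed $q$, the ingoing solution with sources $PS$ can be written as $P$ times a periodic, time independent function that is meromorphic at $\omega=0$. A pole of any finite order is allowed.
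\item[(B)] There are no accidental zero modes. That is, every periodic, time independent linearised solution that is regular on the future horizon and has constant sources of the form \eqref{sources} equals $\delta_\lambda\Phi+\delta_{\Xi_0+t\,\Xi_1}\Phi$. Here $\Xi_0$ and $\Xi_1$ are periodic and time independent, they tend to constant spatial translations and phases at the boundary, and $\Xi_1$ is a symmetry of the background.
\end{itemize}
These are the usual conditions for a derivative expansion to exist. We do not prove them, and they are expected to fail at a critical point or at $T=0$. In appendix \ref{lowfreq} we deduce from them that, after a gauge transformation,
\begin{align}\label{regular}
\delta\Phi=P\,\big(\delta_\lambda\Phi+O(\omega)\big)\,,
\end{align}
where $\delta\lambda$ is the solution of \eqref{comoving} and \eqref{idealeq}. This establishes \eqref{cond}, and in particular that $\sigma_0$ is finite.

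From $\delta\lambda$ we form the rates
\begin{gather}
E_i=i\omega a'_i\,,\qquad \zeta_i=i\omega\Big(b'_i-q_i\frac{\delta T}{T}\Big)\,,\nn
(\dot\gamma_{ij},\dot\rho,\dot\phi_s)=-i\omega\,(\delta\gamma'_{ij},\delta\rho,\delta\phi_s)\,.\label{rates}
\end{gather}
Here $E_i$ and $\zeta_i$ are the electrochemical and thermal forces in the frame of the lattice. For each horizon field we define, with all derivatives taken at fixed $s$,
\begin{align}\label{dot}
\dot X=-E_i\frac{\partial X}{\partial a_i}+\dot\gamma_{ij}\frac{\partial X}{\partial\gamma_{ij}}
+\dot\rho\,\frac{\partial X}{\partial\rho}+\dot\phi_s\frac{\partial X}{\partial\phi_s}\,.
\end{align}
These quantities are determined by the equilibrium black holes alone.

The null generators of the perturbed horizon do not stay at fixed $x^i$. They move with a periodic velocity $v^i$, and there is likewise a periodic electric potential $w$. The rate of strain, the electric field and the rate of change of the scalars seen by the generators are
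\begin{align}\label{fields}
\Theta_{ij}&=\tfrac12\dot h_{ij}+\nabla_{(i}v_{j)}\,,\nn
e_i&=-\dot A_i+F_{ij}v^j+\partial_iw\,,\nn
\Pi^I&=\dot\phi^I+v^iD_i\phi^I-w\,Y^I\,.
\end{align}
We show in appendix \ref{lowfreq} that, at first order in $\omega$, the field equations on the horizon close on $v^i$, $w$ and a periodic pressure $p$:
\begin{align}
h^{ij}\Theta_{ij}&=0\,,\label{S1}\\
\dot\varrho+\partial_i\Big[\varrho\,v^i+\sqrt h\,\big(Ze^i+\vartheta\epsilon^{ij}e_j\big)\Big]&=-\sqrt h\;Y\cdot\Pi\,,\label{S2}\\
-2\nabla^j\Theta_{ij}+\Pi\cdot D_i\phi+\partial_ip&=f_i+n\,e_i+ZF_{ij}e^j+4v^j\partial_{[j}\Omega_{i]}\,,\label{S3}
\end{align}
where
\begin{align}
f_i=4\pi T\zeta_i+2\dot\Omega_i\,.
\end{align}
The right hand side of \eqref{S2} is the charge that the condensate carries into the black hole. To a solution we associate the non-negative quantity
\begin{align}\label{D}
\cD=\oint\sqrt h\,\Big(2\,\Theta^*_{ij}\Theta^{ij}+Z\,e^*_ie^i+\Pi^*\cdot\Pi\Big)\,.
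\end{align}

The derivation shows that a solution exists for the rates \eqref{rates}. It need not be unique, but $\cD$ is. To see this, note that the difference of two solutions solves the equations with all rates set to zero, and can be taken to be real. Contract \eqref{S3} with $\sqrt h\,v^i$, multiply \eqref{S2} by $w$, and integrate by parts. Using $F_{ij}v^j=e_i-\partial_iw$, and $\epsilon^{ij}F_{jk}=-\frac12\epsilon^{lm}F_{lm}\delta^i_k$ to remove $\vartheta$, we find
\begin{align}
\cD+\oint\sqrt h\,\big[w\,Y\cdot\Pi-(nv^i+Ze^i)\partial_iw\big]&=0\,,\nn
\oint\sqrt h\,\big[w\,Y\cdot\Pi-(nv^i+Ze^i)\partial_iw\big]&=0\,.
\end{align}
Hence the difference has $\Theta=e=\Pi=0$, and $\cD$ is a well defined quadratic form in the rates. It is also independent of the horizon coordinates and gauge chosen for each $\lambda$, since a different choice only shifts $v^i$, $w$ and $p$.

In appendix \ref{flux} we show that $W$ equals a horizon integral of the form \eqref{D} at every real $\omega\ne0$, with $\Theta$, $e$ and $\Pi$ replaced by their exact linearised values. Those values are given by \eqref{fields} up to terms of order $\omega^2$. We conclude that
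\begin{align}\label{main}
\boxed{\;\omega\,\mathrm{Im}\big(S^\dagger\cR(\omega,q)\,S\big)=\cD\big[E,\zeta,\dot\gamma,\dot\rho,\dot\phi_s\big]+O(\omega^3)\,.\;}
\end{align}
Here $\cD$ is of order $\omega^2$. Equation \eqref{main} is the main result of this paper. To use it one solves the algebraic equations \eqref{idealeq} and then the linear system \eqref{S1}--\eqref{S3} on one cell of the horizon. No time dependent bulk problem has to be solved. We now draw three consequences.

The first is the incoherent conductivity. For a uniform applied electric field $\hat E=i\omega a$ we have $W=\mathrm{Re}(\hat E^\dagger\sigma\hat E)$. Combining \eqref{qzero} with \eqref{main} gives, for any real vector $\hat E$,
\begin{align}\label{sigma0}
\sigma_0^{ij}\hat E_i\hat E_j=\cD\big[E=M^{-1}m\hat E\,,\ \zeta=-M^{-1}\rho_n\hat E\big]\,,
\end{align}
with the other rates zero. This fixes the symmetric part of $\sigma_0$, which by the Onsager relations is all of it when time reversal is unbroken.

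In a normal phase $a_i$ is a flat bulk connection, so $\dot A_i=-E_i$ and the other dotted fields vanish. The flow then reduces to that of \cite{DG,BDG}, or of \cite{mag,onsager} when time reversal is broken. For static black holes $\cD$ equals $\bar J_H^iE_i+\bar Q_H^i\zeta_i$, where $\bar J_H$ and $\bar Q_H$ are the averaged horizon currents; this is equation (3.37) of \cite{BDG}. Equation \eqref{sigma0} thus reproduces \eqref{old} and its extension to $\tau\neq0$ in \cite{DGGZ}.

In a supersolid it is not enough to replace $\rho$ by $\rho_n$ in \eqref{old}. The driving field $-\dot A_i$ is no longer a closed form, there are new sources $\dot\Omega_i$ and $\dot\phi$, and $w$ acquires a mass. Explicit results are given in appendices \ref{static} and \ref{hom}.

The second consequence is the viscosity tensor. In a time reversal invariant phase a uniform strain induces no current, so \eqref{idealeq} gives $u=0$ and $\delta\rho=0$. The Kubo formula reads $W=\frac14\eta^{ijkl}\dot\gamma^*_{ij}\dot\gamma_{kl}$, and therefore
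\begin{align}\label{visc}
\tfrac14\,\eta^{ijkl}\,\dot\gamma_{ij}\dot\gamma_{kl}=\cD[\dot\gamma]\,.
\end{align}
As a check, take a homogeneous and isotropic normal fluid, for which $h_{ij}\propto\gamma_{ij}$ and $v=w=0$. A shear gives $\eta=\sqrt h=s/4\pi$. A dilation leaves $h_{ij}$ fixed and dilutes the proper densities. It gives the bulk viscosity $(s/4\pi)\,|s\,\partial_s\phi+\rho\,\partial_\rho\phi|^2$ of \cite{EO}.

The third consequence is the attenuation of sound. Fix the direction of $q_i$ and consider a simple pole of $\cR$ with $\omega=ck-\frac i2\Gamma k^2+\dots$. For a real source $S$ that excites it,
\begin{align}
S^\dagger\cR\,S=\frac{\mathcal N+O(\omega)}{q-c^{-1}-i\Gamma\omega/(2c^3)+O(\omega^2)}+\text{regular}\,,
\end{align}
where the real numbers $c$ and $\mathcal N$ follow from \eqref{idealeq}. Expanding to first order in $\omega$ at fixed $q$, and comparing the double pole with \eqref{main}, we obtain
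\begin{align}\label{Gamma}
\Gamma=\frac{2c^3}{\mathcal N}\,\lim_{q\to1/c}\big(q-c^{-1}\big)^2\,\frac{\cD}{\omega^2}\,.
\end{align}

For example, take a preferred, time reversal invariant crystal or supersolid in $d=2$ that is symmetric under reflections of $x$ and of $y$. Let $q$ point along $x$ and apply a unit source $\delta\gamma_{xy}$. Define the shear modulus by $\delta\tau^x{}_y=-G\,\delta\gamma'_{xy}$. Then \eqref{idealeq} gives
\begin{align}
\delta\gamma'_{xy}=\frac1{1-c^2q^2}\,,\qquad u_y=-c^2q\,\delta\gamma'_{xy}\,,\qquad c^2=\frac{G}{M_{yy}}\,.
\end{align}
The singular part of the response is $-G\,\delta\gamma'_{xy}$, so $\mathcal N=G/2c$. The forces are $(E_y,\zeta_y)=i\omega u_y\,(\mu,1)$, and the reflection of $x$ forbids a term in $\cD$ that mixes them with $\dot\gamma_{xy}$. The transverse phonon therefore has
\begin{align}\label{phonon}
\Gamma=\frac{\eta^{xyxy}+c^2\,\mathcal C}{M_{yy}}\,,\qquad \mathcal C=\cD[E_y=\mu,\ \zeta_y=1]\,.
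\end{align}
In a normal crystal $\mathcal C=(\mu^2\sigma_H+2\mu T\alpha_H+T\bar\kappa_H)^{yy}$. At zero wavevector only the combination \eqref{old} of the horizon conductivities is observable \cite{DGGZ,GJP}. Equation \eqref{phonon} shows that an independent combination is measured by the damping of phonons.

\appendix

\section{Horizon equations and flux}\label{flux}

In this appendix $\kappa$, $\Omega_i$ and $h_{ij}$ in \eqref{GN} may depend on all of the coordinates, and no expansion in $\omega$ is made. At $r=0$ define
\begin{gather}
\Theta_{ij}=\tfrac12\partial_th_{ij}\,,\qquad \theta=h^{ij}\Theta_{ij}\,,\qquad
e_i=-\partial_tA_i\,,\qquad \Pi=\partial_t\phi\,,\nn
j^i=\sqrt h\,\big(Ze^i+\vartheta\epsilon^{ij}e_j\big)\,.
\end{gather}
The Raychaudhuri and Damour identities for a null surface (see e.g.\ \cite{GJ}) state that
\begin{align}
R_{tt}&=-\partial_t\theta+\kappa\theta-\Theta_{ij}\Theta^{ij}\,,\nn
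R_{ti}&=(\partial_t+\theta)\Omega_i-\partial_i(\kappa+\theta)+\nabla^j\Theta_{ij}\,.
\end{align}
Since $g_{tt}=g_{ti}=0$ on the horizon, the Einstein equations for these components are $2R_{t\mu}=D_t\phi\cdot D_\mu\phi+ZF_{t\rho}F_\mu{}^\rho$. The gauge field equation is
\begin{align}
\nabla_\mu\mathcal H^{\mu\nu}+Y\cdot D^\nu\phi=0\,,\qquad
\mathcal H^{\mu\nu}=ZF^{\mu\nu}+\tfrac12\vartheta\,\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}\,,
\end{align}
and at $r=0$ we have $\sqrt{-g}\,\mathcal H^{tr}=\varrho$ and $\sqrt{-g}\,\mathcal H^{ir}=j^i$. Its $r$ component and the two Einstein equations give
\begin{align}
\partial_t\theta-\kappa\theta&=-\Theta_{ij}\Theta^{ij}-\tfrac12\big(Ze_ie^i+\Pi\cdot\Pi\big)\,,\label{H1}\\
\partial_t\varrho+\partial_ij^i&=-\sqrt h\;Y\cdot\Pi\,,\label{H2}\\
2(\partial_t+\theta)\Omega_i-2\partial_i(\kappa+\theta)&=-2\nabla^j\Theta_{ij}+\Pi\cdot D_i\phi-ne_i-ZF_{ij}e^j\,.\label{H3}
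\end{align}
In equilibrium $\Theta=e=\Pi=0$. For a perturbation of real frequency $\omega\neq0$ that preserves the form \eqref{GN}, equation \eqref{H1} linearises to $(\kappa+i\omega)\delta\theta=0$. Hence
\begin{align}\label{noexp}
\delta\theta=0\,,\qquad \delta\sqrt h=0\,.
\end{align}

We next compute the flux. On shell the variation of $\sqrt{-g}\,\mathcal L$ is $\partial_\mu\mathcal A^\mu$, with
\begin{align}
\mathcal A^\mu(\delta)=\sqrt{-g}\,\big(g^{\nu\rho}\delta\Gamma^\mu_{\nu\rho}-g^{\mu\nu}\delta\Gamma^\rho_{\rho\nu}
-\mathcal H^{\mu\nu}\delta A_\nu-D^\mu\phi\cdot\delta\phi\big)\,.
\end{align}
For any two linearised solutions the symplectic current $\mathcal S^\mu=\delta_1\mathcal A^\mu(\delta_2)-\delta_2\mathcal A^\mu(\delta_1)$ is conserved. Let $\delta_2$ be our perturbation and $\delta_1$ its complex conjugate. The plane waves cancel, so $\mathcal S^\mu$ is periodic and time independent, and $\oint\mathcal S^r$ does not depend on $r$.

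At the AdS boundary $\mathcal A^r$ equals the sum of the one point functions times the variations of their sources, up to a total variation and a boundary divergence \cite{PS}. Neither of these contributes to $\oint\mathcal S^r$, so
\begin{align}\label{fluxb}
\oint\mathcal S^r=-2i\,\mathrm{Im}\big(S^\dagger\cR\,S\big)\,.
\end{align}
At the horizon $\Gamma^r_{tr}=-\kappa$, $\Gamma^r_{ij}=-\Theta_{ij}$ and $\Gamma^\rho_{\rho t}=\theta$. Using $h^{ij}\delta\Theta_{ij}=\delta\theta+\Theta^{ij}\delta h_{ij}$ we find
\begin{align}
\mathcal A^r=-\sqrt h\,\big[2\,\delta(\kappa+\theta)+\Theta^{ij}\delta h_{ij}+\Pi\cdot\delta\phi\big]+j^i\delta A_i\,.
\end{align}
The first term drops out of $\mathcal S^r$ by \eqref{noexp}. In the others we substitute $\delta h_{ij}=2i\,\delta\Theta_{ij}/\omega$, $\delta\phi=i\,\delta\Pi/\omega$ and $\delta A_i=-i\,\delta e_i/\omega$. This gives
\begin{align}
\mathcal S^r=-\frac i\omega\sqrt h\,\Big(2|\delta\Theta|^2+Z|\delta e|^2+|\delta\Pi|^2
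+\vartheta\,\epsilon^{ij}\delta e_i\,\delta e_j^*\Big)-\text{c.c.}
\end{align}
The last term in the bracket is imaginary, so it cancels. Comparing with \eqref{fluxb}, we obtain the exact relation
\begin{align}\label{exact}
W=\oint\sqrt h\,\Big(2|\delta\Theta|^2+Z|\delta e|^2+|\delta\Pi|^2\Big)\,.
\end{align}

\section{Small frequency expansion}\label{lowfreq}

We first derive \eqref{regular}. Suppose that $\delta\Phi=P\,\omega^{-N}(\Psi+O(\omega))$ with $N\ge0$, and that its sources have the form \eqref{comoving} for some meromorphic $u$ and $\delta\mu$. By (A) this holds initially, with $u=\delta\mu=0$. The linearised equations for $\delta\Phi/P$ are polynomial in $\omega$, so $\Psi$ is a periodic, time independent solution with constant sources. By (B),
\begin{align}
\Psi=\delta_\lambda\Phi+\delta_{\Xi_0+(t-q\cdot x)\Xi_1}\Phi\,.
\end{align}
We have replaced $t$ by $t-q\cdot x$ here. This only redefines $\delta\lambda$ and $\Xi_0$, because a symmetry multiplied by $x^i$ maps the background to another periodic equilibrium solution.

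Now subtract from $\delta\Phi$ the pure gauge solution with parameter
\begin{align}
\Xi=P\,\omega^{-N}\Big(\Xi_0+\frac i\omega\,\Xi_1\Big)\,.
\end{align}
Since $\delta_{\Xi_1}\Phi=0$, and $\delta_\Xi\Phi$ is of first order in derivatives of $\Xi$, we have
\begin{align}
\delta_{P\Xi_1}\Phi=-i\omega P\,\delta_{(t-q\cdot x)\Xi_1}\Phi\,,\qquad
\delta_{P\Xi_0}\Phi=P\big(\delta_{\Xi_0}\Phi+O(\omega)\big)\,.
\end{align}
The subtraction therefore leaves $\Psi=\delta_\lambda\Phi$. At the boundary it only changes $u$ and $\delta\mu$, whose poles have order at most $N$.

If $N>0$, the leading term of the Ward identities \eqref{ward} is the system \eqref{comoving}, \eqref{idealeq} with $S=0$. Away from the sound modes this forces $\delta\lambda=0$, so we can lower $N$ by one and repeat. At $N=0$ the same steps give \eqref{regular}, with $\delta\lambda$ solving the system with sources $S$.

Next we bring the perturbation to the form \eqref{GN}. The leading term $P\,\delta_\lambda\Phi$ already has this form, so all violations are of order $\omega$. We remove $\delta g_{r\mu}$ near the horizon by radial integration, using a diffeomorphism of order $\omega$. The condition $\delta g_{r\mu}=0$ is then preserved by transformations with $\xi^t=0$ and with $\xi^r$, $\xi^i$, $\Lambda$ independent of $r$. These remove $\delta g_{tt}$, $\delta g_{ti}$ and $\delta A_t$ at $r=0$ provided that
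\begin{align}
2(\partial_t-\kappa)\,\xi^r&=-\delta g_{tt}\,,\nn
h_{ij}\partial_t\xi^j+(\partial_i-2\Omega_i)\,\xi^r&=-\delta g_{ti}\,,\nn
\partial_t(\Lambda+\xi^\mu A_\mu)+F_{rt}\,\xi^r&=-\delta A_t\,.
\end{align}
With $\partial_t=-i\omega$ the three equations are solved algebraically in turn. The right hand sides are of order $\omega$ and $\kappa\ne0$. Hence $\xi^r$ is of order $\omega$, while $\xi^i$ and $\Lambda$ are of order one. We define the periodic functions $v^i$ and $w$, both of order $\omega$, by
\begin{align}
\partial_t\xi^i=Pv^i+O(\omega^2)\,,\qquad \partial_t(\Lambda+\xi^\mu A_\mu)=-Pw+O(\omega^2)\,.
\end{align}

In the new gauge the perturbation of a horizon field is, at leading order, $P\,\delta_\lambda X$ plus its change under the horizon diffeomorphism $\xi^i$ and the gauge transformation $\Lambda$. Since $\delta s=0$, the time derivative of the first part is $P\dot X$, apart from the dependence on $b'_i$.

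To find that dependence, substitute $t\to t-b'_ix^i$ in \eqref{GN}. The Gaussian null form is restored by $x^i\to x^i+r\,h^{ij}b'_j+O(r^2)$ and $r\to r+O(r^2)$, which do not affect $g_{ti}$ at order $r$. The only change in the horizon data is therefore $\delta\Omega_i=-2\pi T\,b'_i$.

Collecting these results we have, up to terms of order $\omega^2$,
\begin{align}\label{subs}
(\delta\Theta_{ij},\delta e_i,\delta\Pi)&=P\,(\Theta_{ij},e_i,\Pi)\,,\nn
\partial_t\delta\varrho&=P\,\big[\dot\varrho+\partial_i(\varrho v^i)\big]\,,\nn
\partial_t\delta\Omega_i&=P\,\big[\dot\Omega_i+2\pi iT\omega\,b'_i+2v^j\partial_{[j}\Omega_{i]}+\partial_i(v^j\Omega_j)\big]\,,\nn
\delta\kappa&=P\,\big[2\pi\,\delta T+\kappa_1\big]\,.
\end{align}
The right hand side of the first line is given by \eqref{fields}, and $\kappa_1$ is an unknown periodic function of order $\omega$.

We substitute \eqref{subs} into \eqref{noexp} and into the linearisations of \eqref{H2} and \eqref{H3}. A spatial derivative of $P$ costs a power of $\omega$, so it matters only in the term containing $\delta T$, where it completes $\zeta_i$. With $p=2\kappa_1-2v^j\Omega_j$ the result is \eqref{S1}--\eqref{S3}.

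Finally, all of the gauge parameters used above may be multiplied by a function of $r$ that equals one near the horizon and zero near the boundary. This produces a solution with the original sources $S$ and the horizon fields \eqref{subs}. Applying \eqref{exact} to it gives \eqref{main}.

\section{Static phases and stripes}\label{static}

Take $\vartheta=0$ and suppose that the background is invariant under time reversal. We take this to act on the target space as an isometric involution that fixes the background scalars and reverses $Y$, as complex conjugation does for a real condensate. Then $A_i=0$, and $\Omega_i$ is closed.

Consider real rates $E$ and $\zeta$, with the other rates zero. Since $a_i$ is odd under time reversal, $\dot h_{ij}=\dot\varrho=0$. Moreover $\dot\phi$ and $Y$ are odd under the involution while $\partial_i\phi$ is even, so $\dot\phi\cdot\partial_i\phi=Y\cdot\partial_i\phi=0$. Equations \eqref{S2} and \eqref{S3} are then the Euler--Lagrange equations, for divergence free $v^i$, of
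\begin{align}\label{L}
L[v,w]=\oint\sqrt h\,\Big[&Ze_ie^i+|\dot\phi-wY|^2+2v^i(f_i+ne_i)\nn
&-2\nabla_{(i}v_{j)}\nabla^{(i}v^{j)}-|v^i\partial_i\phi|^2\Big]\,,
\end{align}
where $e_i=\partial_iw-\dot A_i$. Contracting \eqref{S3} with $v^i$ shows that $L=\cD$ on a solution. The functional is convex in $w$ and concave in $v$. For any trial fields $\tilde v$ and $\tilde w$ we therefore have
\begin{align}\label{bounds}
\inf_wL[\tilde v,w]\ \le\ \cD\ \le\ \sup_vL[v,\tilde w]\,,
\end{align}
which bounds $\sigma_0$ from both sides through \eqref{sigma0}. In a normal phase \eqref{L} reduces to the functional of \cite{BDG}. Variational bounds for that case were introduced in \cite{GLSS}.

Now specialise to stripes in $d=2$. The horizon data depend only on $x$, the metric $h_{ij}$ is diagonal, and $y\to-y$ is a symmetry. A prime denotes $\partial_x$ in the rest of this appendix.

For transport across the stripes, incompressibility gives $v^x=v_0/\sqrt h$ with $v_0$ constant. Define
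\begin{gather}
\mathcal E=-\dot A_x\,,\qquad z=Z\sqrt h\,h^{xx}\,,\qquad
\Upsilon=\oint\frac{[(\ln h_{yy})']^2+|\phi'|^2}{\sqrt h}\,,\nn
\mathbb L=-\partial_x\,z\,\partial_x+\sqrt h\,|Y|^2\,,\qquad
\mathfrak g=(z\mathcal E)'+\sqrt h\;Y\cdot\dot\phi\,.
\end{gather}
Then
\begin{align}
L=\oint\Big[z\mathcal E^2+\sqrt h\,|\dot\phi|^2+w\,\mathbb Lw-2w(\mathfrak g+v_0n')+2v_0(f_x+n\mathcal E)\Big]-\Upsilon v_0^2\,.
\end{align}
The operator $\mathbb L$ is positive definite on periodic functions unless $Y$ vanishes identically. Extremising over $w$ and then over $v_0$ gives
\begin{align}\label{across}
\cD=\oint\Big[z\mathcal E^2+\sqrt h\,|\dot\phi|^2-\mathfrak g\,\mathbb L^{-1}\mathfrak g\Big]
+\frac{\big(\oint[\,f_x+n\mathcal E-n'\,\mathbb L^{-1}\mathfrak g\,]\big)^2}{\Upsilon+\oint n'\,\mathbb L^{-1}n'}\,.
\end{align}
Given the equilibrium data, the conductivity of a pair density wave thus requires the inversion of one Sturm--Liouville operator.

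When $Y=0$ we have $\mathcal E=E$ and $f_x=4\pi T\zeta$, and $\mathbb L$ can be inverted on total derivatives by quadrature. Writing $\bar n=\oint(n/z)\big/\oint z^{-1}$, we find
\begin{align}
\cD=\frac{E^2}{\oint z^{-1}}+\frac{(4\pi T\zeta+\bar nE)^2}{\Upsilon+\oint(n-\bar n)^2/z}\,,
\end{align}
which reproduces the horizon conductivities (3.33)--(3.36) of \cite{GJP}.

For transport along the stripes, the reflection symmetry gives $w=\dot\phi=0$. Let $\nu=\sqrt h\,h^{xx}h_{yy}$, and define $\Sigma$ by $\Sigma'=\sqrt h\,(f_y-n\dot A_y)$. Equation \eqref{S3} becomes $-(\nu\,\partial_xv^y)'=\Sigma'$, so the existence of a solution implies that $\Sigma$ is periodic. Integrating once, we obtain
\begin{align}
\cD=\oint Z\sqrt h\,h^{yy}\dot A_y^2+\oint\frac{\Sigma^2}\nu-\frac{\big(\oint\Sigma/\nu\big)^2}{\oint\nu^{-1}}\,.
\end{align}

The shear viscosity is simpler still. The strained equilibrium solution is generated by $y\to y+\gamma_{xy}x$, so the only source is $\dot h_{xy}=h_{yy}\dot\gamma_{xy}$. Equation \eqref{S3} says that $\nu\,(\dot\gamma_{xy}+\partial_xv^y)$ is constant, while $\cD=\oint\nu\,(\dot\gamma_{xy}+\partial_xv^y)^2$. Hence, with or without a condensate,
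\begin{align}
\eta^{xyxy}=\Big(\oint h_{xx}^{1/2}\,h_{yy}^{-3/2}\Big)^{-1}\,.
\end{align}

\section{Homogeneous supersolids}\label{hom}

Consider an isotropic Q-lattice with a uniform condensate, for $d=2$ and $\vartheta=0$. Using a static time coordinate $t_s$, the background is
\begin{align}
ds^2=-U\,dt_s^2+\frac{dr^2}U+C\,dx^idx^i\,,\qquad A=A_t\,dt_s\,,\qquad
\partial_i\phi\cdot\partial_j\phi=\Delta\,\delta_{ij}\,.
\end{align}
Here $Y\cdot\partial_i\phi=0$, and $U$, $C$, $A_t$, $Z$, $\Delta$ and $|Y|^2$ depend only on $r$. A prime now denotes $\partial_r$, and a subscript $H$ denotes a horizon value.

The equilibrium perturbation sourced by $a_x$ is $\delta A_x=\beta(r)\,a_x$ and $\delta g_{t_sx}=UH(r)\,a_x$. Both functions are finite at the horizon, and $\beta\to1$, $H\to0$ at the boundary. With $B=UH/C$, the quadratic action that follows from \eqref{action} is the radial integral of
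\begin{align}
\tfrac12C^2B'^2-CZA_t'\beta'B-\tfrac12ZU\beta'^2+\frac{C\Delta}{2U}B^2
-|Y|^2\Big(\frac{CA_t}U\beta B+\tfrac12\beta^2\Big)\,.
\end{align}
Define $\mathcal J=-Z(U\beta'+CA_t'B)$, which tends to $-\chi$ at the boundary. Using the background equation $(CZA_t')'=C|Y|^2A_t/U$, we obtain
\begin{gather}
\big(C^2B'+CZA_t'\beta\big)'=\Delta H\,,\nn
\mathcal J'=-|Y|^2(\beta+A_tH)\,,\qquad U^2H'=A_t\mathcal J\,.\label{radial}
\end{gather}
The last equation says that the Wronskian with the solution $(H,\beta)=(1,-A_t)$, which is generated by $b_x$, is zero. This holds because the Wronskian is constant and vanishes at the horizon.

The quantity differentiated in the first line tends to $\rho-\mu\chi=\rho_n$ at the boundary. At the horizon it equals $\rho_*\equiv\sqrt h\,(n\beta_H-2\,\partial\Omega_x/\partial a_x)$. Therefore
\begin{align}
\rho_*=\rho_n-\int_0^\infty\Delta H\,dr\,.
\end{align}
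The Stokes flow has $w=p=0$ and a constant velocity, given by $\sqrt h\,\Delta_Hv^x=Ts\,\zeta+\rho_*E$. Substituting into \eqref{sigma0}, we find
\begin{align}\label{homsigma}
\sigma_0=\frac1{M^2}\bigg[m^2\beta_H^2Z_H
+\frac{4\pi}{s\,\Delta_H}\Big(\tau\rho_*-Ts\int_0^\infty\Delta H\,dr\Big)^2\bigg]\,.
\end{align}

Without a condensate we have $\beta=1$ and $H=0$, and \eqref{homsigma} is the result of \cite{AAGM,DGGZ}. Without a lattice the second term is absent and $m=Ts$, which gives the superfluid conductivity of \cite{DK}.

The integral in \eqref{homsigma} appears only when both orders are present, and in general it does not vanish. Indeed, to first order in $|Y|^2$ equation \eqref{radial} gives $\mathcal J=-\int_0^r|Y|^2dr<0$. At this order $A_t$ has the sign of $\mu$, and $H$ vanishes at infinity, so $\mu H>0$ everywhere when $\mu\neq0$. The supercurrent thus exerts a force on the horizon fluid that makes it slip against the lattice, and the resulting friction contributes to the conductivity.

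\end{document}
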